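\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\pr}{pr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Nodal volume of non-Gaussian band-limited functions]{Universality of the nodal volume of non-Gaussian band-limited functions on smooth manifolds}
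\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a law of large numbers, in every $L^p$, for the nodal volume of random band-limited functions whose coefficients are i.i.d., centred and of finite variance. It holds on smooth compact manifolds of every dimension $n\ge2$, and for energy windows of bounded width. Earlier non-Gaussian results gave the expectation only, required a real analytic metric, and needed long windows in low dimension. The proof combines an exponential tail bound for the local doubling index with a deterministic bound for the nodal volume of a sum of eigenfunctions that is subexponential in the doubling index.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\ge2$ without boundary. Let $\{\phi_i\}$ be any real orthonormal basis of $L^2(M)$ with
\[
\Delta\phi_i+\lambda_i^2\phi_i=0,\qquad \lambda_i\ge0 .
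\]
The \emph{nodal volume} of a function $f\not\equiv0$ is $\V(f)=\Hm(f^{-1}(0))$. Yau conjectured that $\V(\phi_i)$ is of order $\lambda_i$. This is a theorem for real analytic metrics \cite{DF}. For smooth metrics the lower bound and a polynomial upper bound are known \cite{L}, and counterexamples to the linear upper bound have recently been announced \cite{OAI}.

Berry's model \cite{Be} predicts a precise constant for typical eigenfunctions. It compares them, at the scale of the wavelength, with the centred Gaussian field $F_\mu$ on $\R^n$ whose covariance is
\[
K_\infty(y,y')=\int_{\Sp^{n-1}}e^{i\langle y-y',\xi\rangle}\,d\mu(\xi),
\]
where $\mu$ is the uniform probability measure. By the Kac--Rice formula, the mean nodal volume of $F_\mu$ per unit volume is
\[
\kappa_n=\frac{1}{\sqrt{\pi n}}\cdot\frac{\Gamma\left(\frac{n+1}{2}\right)}{\Gamma\left(\frac n2\right)} .
\]

The counterpart of $F_\mu$ on $M$ is the random \emph{band-limited function}
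\begin{equation}\label{eq:f}
f_T(x)=v(T)^{-1/2}\sum_{\lambda_i\in[T-\rho,T]}a_i\phi_i(x),\qquad 1\le\rho=\rho(T)\le T .
\end{equation}
Here the $a_i$ are real i.i.d.\ random variables with $\E[a_i]=0$ and $\E[a_i^2]=1$. The factor $v(T)$ does not affect the zeros, and any choice with $v(T)\asymp\rho T^{n-1}$ is allowed. By default $v(T)=n\omega_n(2\pi)^{-n}\rho T^{n-1}$, where $\omega_n$ is the volume of the unit ball $B_0\subset\R^n$. We write $\widetilde f_T$ for \eqref{eq:f} with standard Gaussian coefficients. Both functions have the covariance $K_T(x,x')=v(T)^{-1}\sum\phi_i(x)\phi_i(x')$. In the monochromatic regime $\rho=o(T)$ one typically has
\begin{equation}\label{eq:scaling}
K_T\big(\exp_x(y/T),\exp_x(y'/T)\big)\longrightarrow K_\infty(y,y')\quad\text{uniformly for }y,y'\in B_0 .
\end{equation}

Kabluchko, Sartori and Wigman \cite[Theorem 1.1]{KSW} showed that $\E[\V(f_T)]\sim\kappa_n\vol(M)T$ in this regime,\footnote{The constant printed in \cite[Theorem 1.1]{KSW} is $2\pi\kappa_n$, which corresponds to the phase $e^{2\pi i\langle\cdot,\cdot\rangle}$ in $K_\infty$. With $\Delta\phi_i+\lambda_i^2\phi_i=0$ it should be read as $\kappa_n$, in agreement with \cite[Theorem A.1]{KSW}.} provided that $M$ is real analytic and, if $n=2$, that $\rho\ge T/\log T$. Our main result dispenses with analyticity and with long windows. It also replaces convergence of the mean by convergence in every $L^p$.

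Recall that the geodesic flow is \emph{aperiodic} if its periodic orbits have Liouville measure zero. A point $x$ is \emph{self-focal} if the directions in which a geodesic from $x$ returns to $x$ form a set of positive measure.

\begin{thm}\label{thm:main}
Let $(M,g)$ be smooth, of dimension $n\ge2$, and let $f_T$ be as in \eqref{eq:f}. There is $\rho_0=\rho_0(M,g)$ such that the following hold for every $1\le p<\infty$, as $T\to\infty$.
\begin{enumerate}
\item If $\rho_0\le\rho(T)\le T$, then
\begin{equation}\label{eq:univ}
\E\Big[\big|\V(f_T)-\E[\V(\widetilde f_T)]\big|^p\Big]=o(T^p).
\end{equation}
\item Suppose that $1\le\rho(T)=o(T)$ and that one of the following holds:
\begin{enumerate}
\item $\rho(T)\to\infty$, arbitrarily slowly;
\item the geodesic flow is aperiodic and $\rho(T)\ge\rho_0$;
\item $M$ has no self-focal points;
\item $(M,g)$ is real analytic and \eqref{eq:scaling} holds for almost every $x$. (The latter is automatic if the flow is aperiodic.)
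\end{enumerate}
Then
\begin{equation}\label{eq:lln}
\E\Big[\big|\V(f_T)-\kappa_n\vol(M)T\big|^p\Big]=o(T^p).
\end{equation}
In particular $\E[\V(f_T)]\sim\kappa_n\vol(M)T$ and $\Var(\V(f_T))=o(T^2)$.
\end{enumerate}
\end{thm}

Part (1) makes no assumption on the geodesic flow. The theorem of \cite{KSW} rests on the validity of \eqref{eq:scaling} almost everywhere \cite[Proposition 3.3]{KSW}, so it is contained in case (d). That case also covers random spherical harmonics, in any basis and for any law of finite variance; see Appendix \ref{app}.

The main step is a local form (Proposition \ref{prop:det}) of the following deterministic estimate.

\begin{thm}\label{thm:det}
Let $(M,g)$ be smooth and $T\ge1$. Every non-zero real sum $f=\sum_{\lambda_i\le T}c_i\phi_i$ satisfies $\V(f)\le\exp(CT^{3/4})$, where $C=C(M,g)$.
\end{thm}

The argument for case (d) shows in addition that, on analytic manifolds, Berry's conjecture in the local weak form of \cite{ABL,In} determines the nodal volume.

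\begin{thm}\label{thm:berry}
Let $(M,g)$ be real analytic, let $T_j\to\infty$, and let $f_j=\sum_{\lambda_i\le T_j}c_{ij}\phi_i$ be deterministic real sums that are bounded in $L^2(M)$. Choose a point $x\in M$ and an orthonormal frame at $x$ uniformly at random. If $f_j(\exp_x(\cdot/T_j))$ converges in law to $F_\mu$ in $C^1_{\rm loc}(\R^n)$, then $\V(f_j)\sim\kappa_n\vol(M)T_j$.
\end{thm}

\subsection*{Some conventions}
The constants $C,c>0$, and those implied by $\lesssim$ and $\asymp$, may depend on $(M,g)$ and, in probabilistic statements, on the law of $a_1$ and the choice of $\rho(\cdot)$ and $v(\cdot)$. The limit $T\to\infty$ may be taken along any sequence. Geodesic balls in $M$ are denoted by $B(x,r)$, and $\V(f,B)=\Hm(f^{-1}(0)\cap B)$. We give the zero function nodal volume $0$; this matters when $a_1$ has an atom at the origin. After identifying $T_xM$ isometrically with $\R^n$, we put
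\[
F_x(y)=f(\exp_x(y/T))\quad(y\in 2B_0),\qquad \V(F_x)=\V(F_x,B_0).
\]
The last quantity does not depend on the identification. Unless another $f$ is specified, $f=f_T$, and $\widetilde F_x$ corresponds to $\widetilde f_T$.

\section{Discussion}

\subsection{Earlier work}
For Gaussian coefficients the Kac--Rice formula applies on smooth manifolds. See Zelditch \cite{Ze} for the expectation, Gass \cite{Ga} for almost sure asymptotics, and Stecconi and Todino \cite{ST} for the variance.

For general coefficients the closest works are \cite{KSW} and its published successor by Sartori and Wigman \cite{SW}. Both treat the expectation on analytic manifolds, and both need long windows in low dimension. Spherical harmonics on $\Sp^2$ are handled in \cite[Theorem A.1]{KSW} for Bernoulli coefficients in the standard basis. Earlier, Angst, Pham and Poly \cite{APP18} treated bivariate trigonometric polynomials. Sartori \cite{Sa} proved universality for the number of nodal domains on $\Sp^2$. In one variable, Angst, Pautrel and Poly \cite{APP26} recently obtained universality for certain piecewise polynomial signals, whose number of zeros is a priori polynomially bounded. We know of no earlier universality theorem for the global nodal volume on non-analytic manifolds.

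\subsection{The method}
As in \cite{KSW}, we write $\V(f_T)$ as an average of the local volumes $\V(F_x)$ and apply the Central Limit Theorem to $F_x$. Section \ref{sec:clt} is a two-point version of their argument, which in turn uses the framework of Nazarov and Sodin \cite{NS}. The difficulty lies in the uniform integrability of $\V(F_x)$.

In \cite{KSW} it is derived from the anti-concentration of $f_T$ at a single point, which yields probabilities no smaller than $v(T)^{-1/2}$. We use instead that a doubling index $k$ at scale $1/T$ forces $f_T$ to be small on a whole ball of radius $ck/T$. This event has probability $O(e^{-ck})$. Here Sogge's localised $L^2$ bound supplies the Lipschitz constant in a concentration inequality, as it does in the work of Han and Tacy \cite{HT}. The exponential rate cannot be improved in general. Indeed, if $a_1$ has an atom at $0$, a random spherical harmonic of degree $\ell$ in the standard basis of $\Sp^2$ is a non-zero multiple of $\operatorname{Re}(x_1+ix_2)^\ell$ with probability at least $e^{-C\ell}$.

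We therefore need a bound for the nodal volume that is subexponential in $k$. A sum of eigenfunctions does not solve a second order equation on $M$, so \cite{L} does not apply. Its zero set lies in the singular set of a harmonic function on $M\times\R$, for which Naber and Valtorta \cite{NV} give the bound $\exp(Ck^2)$. Polynomial bounds for critical sets have very recently appeared in the Euclidean setting (see \cite{SZ}), but we are not aware of one for a general smooth metric. In Section \ref{sec:det} we prove the bound $\exp(Ck^{3/4})$ for the zero sets in question. The induction on the frequency and the use of pinched points follow \cite{CNV,NV}, and the comparison of growth at two centres is in the spirit of Logunov's simplex lemma \cite{L}. The new point is that the frequency can be lowered by $k^{3/10}$ in a single step, at a cost that is polynomial in $k$.

\subsection{What remains open}
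We obtain no rate of convergence, and the conjectures of \cite{KSW} on the asymptotics of the variance are not addressed. We also do not treat windows with $\rho<\rho_0$ on non-analytic manifolds that have self-focal points.

\section{Preliminaries}

\subsection{Local Weyl law}
For nearby points $z,z'$ write
\begin{equation}\label{eq:weyl}
\sum_{\lambda_i\le\lambda}\phi_i(z)\phi_i(z')=\frac1{(2\pi)^{n}}\int_{|\xi|\le\lambda}e^{i\xi_1\dist(z,z')}\,d\xi+R_\lambda(z,z').
\end{equation}
H\"ormander \cite{Ho} proved that $R_\lambda=O((1+\lambda)^{n-1})$ uniformly. Canzani and Hanin \cite[Theorem 1]{CH} proved that, if $x$ is not self-focal and $r_\lambda\to0$, then $R_\lambda=o(\lambda^{n-1})$ uniformly for $z,z'\in B(x,r_\lambda)$. We need the following consequences.

\begin{prop}\label{prop:weyl}
\begin{enumerate}
\item For each $j\ge0$ we have, uniformly on $M$,
\begin{equation}\label{eq:deriv}
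v(T)^{-1}\sum_{\lambda_i\in[T-\rho,T]}|\nabla^j\phi_i|^2\lesssim_jT^{2j}.
\end{equation}
\item Suppose that $\rho\ge\rho_0(M,g)$, or that $\rho=o(T)$ and $M$ has no self-focal points. Then there is $c_0>0$ such that
\begin{equation}\label{eq:A}
K_T(x,x)\ge c_0\quad\text{for all $x\in M$ and all large $T$.}
\end{equation}
\item Let $\rho=o(T)$, with the default $v(T)$. Then \eqref{eq:scaling} holds at every point if $\rho\to\infty$. It always holds at points that are not self-focal, and it holds almost everywhere if the flow is aperiodic.
\end{enumerate}
\end{prop}

The last assertion uses a known fact; compare \cite[\S1.8]{SV} and, for analytic metrics, \cite[Lemma 3.4]{KSW}, where it is attributed to Zelditch. We include a proof.

\begin{lem}\label{lem:focal}
If the geodesic flow $G^t$ is aperiodic, then almost no point is self-focal.
\end{lem}

\begin{proof}
By Fubini's theorem it suffices to show that almost every $z=(x,\xi)\in S^*M$ whose geodesic returns to $x$ is periodic. Near a given loop, the implicit function theorem shows that the return time of any nearby loop equals $\tau(z)$ for one smooth function $\tau$. Countably many such neighbourhoods cover all loops. In one of them write $G^{\tau(z)}z=(X,\Xi)$, let $\mathcal L=\{X=x\}$, and use coordinates $(x,\theta)$ with $\theta$ along the fibres.

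The flow preserves the contact form, so $\Xi\cdot dX=\xi\cdot dx+d\tau$. The differential of a smooth function vanishes almost everywhere on its zero set. Hence, almost everywhere on $\mathcal L$, we have $dX=dx$, and therefore $\partial_\theta\tau=0$ and $\Xi-\xi=\partial_x\tau$. Applying the same fact to these two identities gives $\partial_\theta(\Xi-\xi)=\partial_x\partial_\theta\tau=0$ almost everywhere on $\mathcal L$. At such points the sphere $S_x^*M$ has the same tangent space at $\Xi$ and at $\xi$, so $\Xi=\pm\xi$. If $\Xi=-\xi$, the geodesic satisfies $\gamma(\tau-t)=\gamma(t)$ and so $\dot\gamma(\tau/2)=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weyl}]
Subtract \eqref{eq:weyl} at the two ends of the window. On the diagonal the main term is $\asymp\rho T^{n-1}$ and the error is $O(T^{n-1})$. This gives \eqref{eq:deriv} for $j=0$, and \eqref{eq:A} for $\rho\ge\rho_0$. Interior elliptic estimates on balls of radius $1/T$ then give \eqref{eq:deriv} for all $j$. If there are no self-focal points, the error is $o(T^{n-1})$ along every convergent sequence of points, hence uniformly, and \eqref{eq:A} follows again. Finally, if $\rho=o(T)$, the rescaled main term divided by $v(T)$ tends to $K_\infty$. The error is $o(v(T))$ in each case of (3), by Lemma \ref{lem:focal} in the last one.
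\end{proof}

\subsection{Sogge's bounds}
Let $w$ be a linear combination of the $\phi_i$ with $\lambda_i\in[\lambda,\lambda+1]$, and let $q=2(n+1)/(n-1)$. Then, for $r$ below the injectivity radius,
\begin{align}
\|w\|_{L^q(M)}&\lesssim(1+\lambda)^{1/q}\|w\|_{L^2(M)},\label{eq:sogge}\\
\|w\|_{L^2(B(x,r))}&\lesssim r^{1/2}\|w\|_{L^2(M)}.\label{eq:soggeloc}
\end{align}
The first bound is from \cite{So88}. The second is from \cite{So16} for $r\ge1/\lambda$; see also \cite{HT}. For $r<1/\lambda$ it follows from $\|w\|_\infty^2\lesssim(1+\lambda)^{n-1}\|w\|_2^2$, a consequence of \eqref{eq:weyl}.

\subsection{The harmonic lift and its frequency}\label{sec:freq}
Let $T\ge1$ and let $f=\sum_{\lambda_i\le T}c_i\phi_i\not\equiv0$ be real. The function
\[
u(x,t)=\sum c_i\cosh(\lambda_it)\phi_i(x)
\]
is harmonic on $M\times\R$, even in $t$, and equal to $f$ at $t=0$. Let $\B(x,r)$ be the geodesic ball in $M\times\R$ centred at $(x,0)$, and put
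\[
h(x,r)^2=r^{-n}\int_{\partial\B(x,r)}u^2,\qquad N(x,r)=e^{Cr}\,\frac{r\int_{\B(x,r)}|\nabla u|^2}{\int_{\partial\B(x,r)}u^2}.
\]
The \emph{frequency} $N$ is a monotone version of the doubling index. Precisely, by \cite{GL}, for a suitable $C$ and all $r$ up to a small $r_*=r_*(M,g)\le1$, the continuous function $N(x,r)$ is non-decreasing in $r$, and
\begin{equation}\label{eq:logh}
|r\partial_r\log h-N|\lesssim r(1+N),\qquad \tfrac12N-1\le r\partial_r\log h\le2N+1.
\end{equation}
In particular $h(x,s)\lesssim h(x,r)$ for $s\le r$. The bound $\|u(\cdot,t)\|_2\le e^{T|t|}\|f\|_2$ and the three-ball inequality along a chain of balls give the standard estimate (see \cite{JL,Lin})
\begin{equation}\label{eq:global}
N(x,r)\le C_0T\qquad(x\in M,\ r\le r_*).
\end{equation}

We record three consequences, in which all radii are at most $r_*$. First, by the interior $L^2$--$L^\infty$ estimate,
\begin{equation}\label{eq:sup}
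h(x,r)\lesssim\sup_{\B(x,r)}|u|\lesssim h(x,2r).
\end{equation}
Second, if $N(x,2r)\le k$ and $k\ge2$, then $h(x,r+r/k)\lesssim h(x,r)$. Interior estimates on balls of radius $r/k$ therefore give
\begin{equation}\label{eq:ell}
\sup_{\B(x,r)}\big(|u|+r|\nabla u|+r^2|\nabla^2u|\big)\le k^Ch(x,r).
\end{equation}
Third, for $y\in B(x,r)$, \eqref{eq:sup} gives $h(y,8r)/h(y,4r)\lesssim h(x,18r)/h(x,r)$, so that
\begin{equation}\label{eq:centre}
N(y,r)\lesssim1+N(x,20r).
\end{equation}

\section{Asymptotic Gaussianity}\label{sec:clt}

In this section we assume only that, for some $c_0>0$,
\begin{equation}\label{eq:B}
\vol\{x:K_T(x,x)<c_0\}\longrightarrow0 .
\end{equation}
This follows from \eqref{eq:A}. It also follows if \eqref{eq:scaling} holds almost everywhere. Write $\V_L=\min(\V,L)$.

\begin{prop}\label{prop:clt}
Assume \eqref{eq:B}, and fix $L,\eps>0$. As $T\to\infty$:
\begin{enumerate}
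\item $\int_M\V_L(F_x)\,dx-\int_M\E[\V_L(\widetilde F_x)]\,dx\to0$ in $L^p(\PP)$ for every $p<\infty$;
\item $\limsup\E[\vol\{|f_T|\le\eps\}]\lesssim\eps$;
\item if \eqref{eq:scaling} holds almost everywhere, then $\int_M\E[\V_L(\widetilde F_x)]\,dx\to\vol(M)\E[\V_L(F_\mu)]$.
\end{enumerate}
\end{prop}

\subsection{Convergence at pairs of points}

\begin{lem}\label{lem:pairs}
Assume \eqref{eq:B}. There are sets $A_T\subset M\times M$, whose complements have measure $o(1)$, with the following property. Every sequence $T\to\infty$, $(x,x')\in A_T$, has a subsequence along which $(F_x,F_{x'})$ and $(\widetilde F_x,\widetilde F_{x'})$ converge in law in $C^\infty(2B_0)^2$ to the same limit. The limit is a pair of independent centred Gaussian fields whose variances are everywhere at least $c_0$.
\end{lem}

\begin{proof}
Write $v=v(T)\gtrsim T^{n-1}$. By \eqref{eq:deriv} the window contains $O(v)$ indices. Hence \eqref{eq:sogge} and orthonormality give
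\[
\int_Mv^{-q/2}\sum|\phi_i|^q\lesssim Tv^{-2/(n-1)}\lesssim T^{-1},\qquad\iint_{M\times M}K_T^2\lesssim v^{-1}.
\]
Consider the averages of $v^{-q/2}\sum|\phi_i|^q$ and of the indicator of $\{z:K_T(z,z)<c_0\}$ over $B(x,3/T)$ and over $B(x',3/T)$, and the average of $K_T^2$ over the product of these balls. By Fubini's theorem and Markov's inequality, they all tend to $0$ uniformly on suitable sets $A_T$.

By \eqref{eq:deriv}, the rescalings of $v^{-1/2}\phi_i$ and of $K_T$ have uniformly bounded derivatives of each order. So, for $(x,x')\in A_T$, both $\max_iv^{-1/2}|\phi_i|$ on the two balls of radius $2/T$ and the cross-covariance of $F_x$ and $F_{x'}$ tend to $0$ uniformly. Along a subsequence the covariances of $F_x$ and of $F_{x'}$ converge, and their limits are at least $c_0$ on the diagonal. The $a_i$ are i.i.d.\ with finite variance and their weights tend to $0$ uniformly, so Lindeberg's theorem gives convergence of the finite-dimensional distributions. Finally, \eqref{eq:deriv} bounds the expected Sobolev norms of every order, which gives tightness.
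\end{proof}

\subsection{Continuity of the nodal volume}

\begin{lem}\label{lem:cont}
Let $G$ be a smooth centred Gaussian field on $2B_0$ with positive variance on $\overline{B_0}$. Almost surely, $\V(\cdot,B_0)$ is continuous at $G$ in the $C^1_{\rm loc}(2B_0)$ topology.
\end{lem}

\begin{proof}
Given $y_0\in\overline{B_0}$, write $G=G(y_0)\psi+G_1$, where $\psi$ is smooth and deterministic, $\psi(y_0)=1$, and $G_1$ is independent of $G(y_0)$. On $\{\psi\ne0\}$, the field $G$ has a singular zero only if $G(y_0)$ is a critical value of $-G_1/\psi$. By Sard's theorem this has probability $0$. Hence $G$ almost surely has no singular zero near $\overline{B_0}$. By Fubini's theorem, also $\Hm(G^{-1}(0)\cap\partial B_0)=0$ almost surely. At a function with these two properties, continuity follows from the implicit function theorem.
\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop:clt}}
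The two lemmas and the Continuous Mapping Theorem show that
\[
\E[\V_L(F_x)]-\E[\V_L(\widetilde F_x)]\to0,\qquad\operatorname{Cov}\big(\V_L(F_x),\V_L(F_{x'})\big)\to0
\]
uniformly on $A_T$. Integrating over $M\times M$ gives (1) for $p=2$, and then for all $p$ because the variables are bounded. Lemma \ref{lem:pairs} also gives $\PP(|F_x(0)|\le\eps)\le C\eps+o(1)$ uniformly on $A_T$, whence (2). If \eqref{eq:scaling} holds at $x$, every limit point of the tight family $\widetilde F_x$ has the law of $F_\mu$ on $B_0$. So (3) follows from Lemma \ref{lem:cont} and dominated convergence. \qed

\section{Nodal volume and the doubling index}\label{sec:det}

This section is deterministic. We keep the notation of Section \ref{sec:freq} and prove the following.

\begin{prop}\label{prop:det}
For all $x\in M$ and $r\le r_*/20$,
\[
\V(f,B(x,r))\le r^{n-1}\exp\big(C(1+N(x,20r))^{3/4}\big).
\]
\end{prop}

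Theorem \ref{thm:det} follows by covering $M$ with balls of a fixed radius and using \eqref{eq:global}.

Throughout the section $k\ge k_0$ is an integer, where $k_0=k_0(M,g)$ is sufficiently large, and
\[
d=\lceil k^{3/10}\rceil,\qquad\eta=k^{-1/3},\qquad\delta_k=k^{-d}.
\]
The point of this choice is that $d\eta\to0$ while $k\eta^2/(d\log k)\to\infty$. In Lemmas \ref{lem:exp}--\ref{lem:cover} we assume that $0<r\le\delta_k$. If $N(x,r)\le k$, then \eqref{eq:logh} gives
\begin{equation}\label{eq:convex}
\frac{h(x,\sigma)}{h(x,s)}\asymp\exp\int_s^\sigma N(x,\tau)\frac{d\tau}\tau\qquad(0<s\le\sigma\le r).
\end{equation}

\subsection{One harmonic polynomial for many scales}
Fix $x$ and write $h(s)=h(x,s)$. Take normal coordinates on $M\times\R$ at $(x,0)$, with $t$ as the last coordinate. Let $U(s)\in L^2(\Sp^n)$ be the function $\theta\mapsto u(s\theta)$, so that $\|U(s)\|\asymp h(s)$. We identify the unit sphere $S_xM$ with the equator $\{t=0\}$ of $\Sp^n$. Let $\Pi_j$ be the projection onto spherical harmonics of degree $j$, and $\Pi_{\ge J}=\sum_{j\ge J}\Pi_j$.

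\begin{lem}\label{lem:exp}
Let $N(x,r)\le k$, and let $a,b,s,\sigma\in(0,r/2]$.
\begin{enumerate}
\item If $a\le b$, there are spherical harmonics $P_j$ of degree $j$, $0\le j\le2k$, even in $t$, such that $\|\Pi_jU(s)-s^jP_j\|\le k^Cb^2h(s)$ for all $s\in[a,b]$.
\item If $k<J\le2k$ and $s\le\sigma$, then $\|\Pi_{\ge J}U(s)\|\le k^C\big((s/\sigma)^{J-k}+\sigma^2\big)h(s)$.
\item If $j\le k-2d$, $\sigma\le s$ and $N(x,\sigma)\ge k-d$, then $\|\Pi_jU(s)\|\le k^C\big((\sigma/s)^d+s^2\big)h(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
On the ball of radius $\sigma$, the Euclidean Laplacian of $u$ is $O(\sigma^2|\nabla^2u|+\sigma|\nabla u|)$, which is at most $k^Ch(\sigma)$ by \eqref{eq:ell}. Compare $u$ with the Euclidean harmonic function that has the same boundary values. The maximum principle gives
\[
\Big\|U(s)-\sum_j(s/\sigma)^j\Pi_jU(\sigma)\Big\|\le k^C\sigma^2h(\sigma)\qquad(s\le\sigma).
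\]
Apply this to consecutive terms of a sequence $\sigma=s_0>s_1>\dots>s_m=s$ with ratios $e^{-1/k}$, the last step being possibly shorter. We have $\sum s_l^2\lesssim k\sigma^2$, and $s_l^j\asymp s_{l+1}^j$ for $j\le2k$. By \eqref{eq:convex}, $\log(\tau^{-j}h(\tau))$ is within $O(1)$ of a convex function of $\log\tau$. So on $[s,\sigma]$ we have
\[
\tau^{-j}h(\tau)\lesssim m_j:=\max\{s^{-j}h(s),\,\sigma^{-j}h(\sigma)\}.
\]
Summing over the steps we obtain, for $j,J\le2k$,
\begin{align}
\|s^{-j}\Pi_jU(s)-\sigma^{-j}\Pi_jU(\sigma)\|&\le k^C\sigma^2m_j,\label{eq:tele1}\\
s^{-J}\|\Pi_{\ge J}U(s)\|&\le\sigma^{-J}\|\Pi_{\ge J}U(\sigma)\|+k^C\sigma^2m_J.\label{eq:tele2}
\end{align}

For (1), let $\sigma_j$ minimise $\tau^{-j}h(\tau)$ on $[a,b]$, put $P_j=\sigma_j^{-j}\Pi_jU(\sigma_j)$, and apply \eqref{eq:tele1} to the radii $s$ and $\sigma_j$. Part (2) follows from \eqref{eq:tele2} and $h(\sigma)\lesssim(\sigma/s)^kh(s)$. Part (3) follows from \eqref{eq:tele1}, with the radii interchanged, and $h(\sigma)\lesssim(\sigma/s)^{k-d}h(s)$.
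\end{proof}

\subsection{A cone that avoids the points of high frequency}
We first note that spherical harmonics cannot concentrate at the poles.

\begin{lem}\label{lem:rellich}
A spherical harmonic $P$ on $\Sp^n$ of sufficiently large degree satisfies $\int t^2P^2\le\frac23\int P^2$.
\end{lem}

\begin{proof}
Let $\Delta P=-\Lambda P$ on $\Sp^n$, with $\|P\|=1$. For smooth $\varphi$, integration by parts gives
\[
\int\varphi\,(|\nabla P|^2-\Lambda P^2)=\frac12\int P^2\Delta\varphi,\qquad\int\Hess\varphi(\nabla P,\nabla P)=\frac14\int P^2\Delta^2\varphi .
\]
For $\varphi=t^2/2$ we have $\Hess\varphi=dt\otimes dt-t^2g_{\Sp^n}\le(1-2t^2)g_{\Sp^n}$. The second identity thus gives $\int(1-2t^2)|\nabla P|^2\ge-C$. The first, with $\varphi=1-2t^2$, then gives $\int(1-2t^2)P^2\ge-C/\Lambda$.
\end{proof}

From now on $S_xM$ carries its uniform probability measure.

\begin{lem}\label{lem:high}
Let $N(x,r)\le k$ and $N(x,a)\ge k-d$, where $0<a\le r/2$. There is a set of $\nu\in S_xM$, of measure at least $3/4$, with the following property. If $y=\exp_x(se)$ with $e\in S_xM$ and
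\[
ka\le s\le r/k^2,\qquad N(y,s)\ge k-d,\qquad N(y,r)\le k,
\]
then $|e-\nu|\ge\eta$ and $|e+\nu|\ge\eta$.
\end{lem}

\begin{proof}
Let $P_j$ be given by Lemma \ref{lem:exp}(1) for the interval $[a,r/2]$; they do not depend on $y$. Let $\mathcal J=\{j:k-2d<j<k+d\}$. Fix $y$ as in the statement and put $R=s/\eta$. For $1\le\tau\le2$, apply Lemma \ref{lem:exp} at the radius $\tau R$, with $\sigma=k\tau R$ and $J=k+d$ in part (2), and $\sigma=\tau R/k$ in part (3). This gives
\begin{equation}\label{eq:approx}
\Big\|U(\tau R)-\sum_{j\in\mathcal J}(\tau R)^jP_j\Big\|\le k^{C-d}h(\tau R).
\end{equation}

\emph{Step 1: $U(\tau R)$ is negligible on the cap $\Gamma=\{\theta\in\Sp^n:\langle\theta,e\rangle\ge\eta\}$.}
Since $\B(y,ks)\subset\B(x,(k+1)s)$, \eqref{eq:ell} and \eqref{eq:convex} give $h(y,ks)\le k^Ch(ks)$. Applying them at $y$ and then at $x$, we get for $s_1,s_2\in[s,ks]$
\begin{equation}\label{eq:twocentres}
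\sup_{\B(y,s_1)}|u|\le k^C\Big(\frac{s_1}{ks}\Big)^{k-d}h(ks)\le k^{C+d}\Big(\frac{s_1}{s_2}\Big)^kh(s_2).
\end{equation}
Let $s_2=\tau R\in[s/\eta,2s/\eta]$ and $\theta\in\Gamma$. Then
\[
|s_2\theta-se|^2\le s_2^2-2\eta ss_2+s^2\le s_2^2-\eta ss_2\le s_2^2(1-\eta^2/2).
\]
Riemannian distances exceed Euclidean ones by a factor at most $1+O(r^2)$. So the point $s_2\theta$ lies in $\B(y,s_1)$ with $s_1=(1-\eta^2/5)s_2$. By \eqref{eq:twocentres},
\begin{equation}\label{eq:cap}
\sup_\Gamma|U(\tau R)|\le k^{C+d}e^{-k\eta^2/5}h(\tau R)\le k^{-d}h(\tau R).
\end{equation}

\emph{Step 2: one of the $P_j$ is negligible on $\Gamma$.}
Consider the $L^2(\Gamma)$-valued polynomial
\[
\tau\mapsto\sum_{j\in\mathcal J}\tau^{j-k+2d}R^jP_j ,
\]
of degree at most $3d$. By \eqref{eq:approx}, \eqref{eq:cap} and $h(\tau R)\lesssim\tau^kh(R)$, its norm on $[1,2]$ is at most $4^dk^{C-d}h(R)$. The coefficients of such a polynomial are at most $C^d$ times its maximum on $[1,2]$. Hence
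\[
R^j\|P_j\|_{L^2(\Gamma)}\le C^dk^{C-d}h(R)\qquad(j\in\mathcal J).
\]
By \eqref{eq:approx} with $\tau=1$, some $j\in\mathcal J$ has $R^j\|P_j\|\ge h(R)/k$. For this $j$ we get $\|P_j\|_{L^2(\Gamma)}\le\frac\eta2\|P_j\|$. The same holds on $-\Gamma$, because $P_j(-\theta)=\pm P_j(\theta)$. Therefore
\begin{equation}\label{eq:form}
q_j(e):=\|P_j\|^{-2}\int_{\Sp^n}\langle\theta,e\rangle^2P_j(\theta)^2\,d\theta\le2\eta^2 .
\end{equation}

\emph{Step 3: choice of $\nu$.}
For each $j\in\mathcal J$ with $P_j\ne0$, the non-negative quadratic form $q_j$ on $T_xM$ has trace at least $1/3$, by Lemma \ref{lem:rellich}. So its top unit eigenvector $w_j$ satisfies $q_j(e)\ge\langle e,w_j\rangle^2/(3n)$. By \eqref{eq:form}, every admissible $e$ satisfies $|\langle e,w_j\rangle|\le\sqrt{6n}\,\eta$ for some $j\in\mathcal J$. Thus any $\nu$ with $|\langle\nu,w_j\rangle|\ge(\sqrt{6n}+1)\eta$ for all these $j$ has the required property. The remaining $\nu$ have measure $O(d\eta)\le1/4$.
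\end{proof}

\subsection{A cone that meets the nodal set at few scales}

\begin{lem}\label{lem:zeros}
Let $N(x,r)\le k$ and $a>0$. There are a union $\Sigma\subset\R$ of at most $k^C$ unit intervals and a set of $\nu\in S_xM$, of measure at least $3/4$, with the following property. If $a\le s\le r$, if $\theta\in S_xM$ is within $k^{-3}$ of $\nu$ or $-\nu$, and if $f(\exp_x(s\theta))=0$, then $\log s\in\Sigma$.
\end{lem}

\begin{proof}
Put $b=e^{-2k^2}r$ and include $[\log b,\log r]$ in $\Sigma$. It remains to treat $s\in[a,b]$. Take $P_j$ from Lemma \ref{lem:exp}(1) for this interval, and use part (2) with $J=k+1$ and $\sigma=e^{-k^2}r$. Then $U(s)-\sum_{j\le k}s^jP_j$ has $L^2$ norm at most $k^Ce^{-k^2}h(s)$. Its Lipschitz constant is at most $k^Ch(s)$, by \eqref{eq:ell} and because $s^j\|P_j\|\lesssim h(s)$. It follows that
\begin{equation}\label{eq:superapprox}
\Big\|U(s)-\sum_{j\le k}s^jP_j\Big\|_\infty\le e^{-ck^2}h(s)\qquad(a\le s\le b).
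\end{equation}

We claim that, for a set of $\nu$ of measure at least $3/4$,
\begin{equation}\label{eq:lower}
|P_j(\theta)|\ge k^{-Ck}\|P_j\|_\infty\quad\text{for all $j\le k$ and all $\theta\in S_xM$ within $k^{-3}$ of $\pm\nu$.}
\end{equation}
Regard a non-zero $P_j$, $j\ge1$, as a homogeneous harmonic polynomial, and let $p$ be its restriction to $\{t=0\}$. Since $P_j$ is even in $t$, we have $P_j=\sum_l(-1)^lt^{2l}\Delta^lp/(2l)!$. Markov's inequality for polynomials then gives $\|P_j\|_\infty\le k^{Ck}\max_{S_xM}|p|$. Normalise so that $\max_{S_xM}|p|=|p(e)|=1$, and let $\delta=k^{-3}$.

On each line parallel to $e$, the polynomial $\pm p$ is monic of degree $j$. So $\{|p|\le\delta^k\}\cap2B_0$ has volume $O(k\delta)$. By Wongkew's theorem \cite{Wo}, the $\delta$-neighbourhood of the zero set of a non-zero polynomial of degree $D\le1/\delta$ meets a fixed ball in volume $O(D\delta)$. Apply this, with $2\delta$, to $p^2-\delta^{2k}$. By connectedness, for all $z\in2B_0$ outside a set of volume $O(k\delta)$ we have $|p|>\delta^k$ on the closed ball of radius $2\delta$ about $z$. The union of these exceptional sets over $j\le k$ has volume $O(1/k)$. So for $\nu$ in a set of measure at least $3/4$, the segment $[\nu,2\nu]$ contains a point outside this union. Homogeneity now gives \eqref{eq:lower}.

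Let $\nu$ satisfy \eqref{eq:lower}, let $\theta$ be as there, and suppose that $f(\exp_x(s\theta))=0$. Choose $j\le k$ maximising $s^j\|P_j\|_\infty$; the maximum is $\gtrsim h(s)/k$. By \eqref{eq:lower}, the term $s^jP_j(\theta)$ is much larger than the error in \eqref{eq:superapprox}, so it must be cancelled by the other terms. Hence some $j'\ne j$ satisfies
\[
k^{-Ck}\le s^{j'-j}\,\|P_{j'}\|_\infty/\|P_j\|_\infty\le1.
\]
For each of the $O(k^2)$ pairs $(j,j')$, this confines $\log s$ to an interval of length $O(k\log k)$. Add these intervals to $\Sigma$.
\end{proof}

\subsection{Lowering the frequency}
Fix a finite atlas in which $g$ is comparable to the Euclidean metric and has bounded derivatives, together with compact subsets of the charts whose interiors cover $M$. Cubes are closed coordinate cubes in a small neighbourhood of these subsets, and $\ell(Q)$ is the side of $Q$. In a chart, $\exp_x^{-1}(y)=y-x+O(|y-x|^2)$. So for points at distance $O(r)$, angles measured in the chart and in normal coordinates agree up to bounded factors and an error $O(r)$. This error is negligible, since $r\le k^{-d}$.

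\begin{lem}\label{lem:cover}
Let $Q_0$ be a cube of side $r$, and let
\begin{equation}\label{eq:E}
E=E(Q_0,k)=\{y\in Q_0:f(y)=0,\ N(y,\ell(Q_0))\le k\}.
\end{equation}
For every sufficiently small $\eps=2^{-m}r$, the set $E$ is covered by finitely many dyadic subcubes $Q$ of $Q_0$ with
\[
\sum\ell(Q)^{n-1}\le k^Cr^{n-1},
\]
each of which either has side $\eps$ or satisfies $E\cap Q\subset E(Q,k-d)$.
\end{lem}

\begin{proof}
Split $Q_0$ into at most $k^C$ dyadic cubes $Q_1$ of side $\asymp k^{-3}r$. It suffices to treat one of them, so we replace $E$ by $E\cap Q_1$. Any two points of $E$ are now within distance $r/k^2$.

Call a dyadic cube $Q\subset Q_1$ \emph{low} if $N(y,\ell(Q))\le k-d$ for all $y\in E\cap3Q$. Consider the dyadic cubes in $Q_1$ of side at least $\eps$ that meet $E$ and are either low or of side $\eps$. Let $\mathcal F$ be the family of maximal ones. It covers $E$, and it remains to bound $\sum_{\mathcal F}\ell(Q)^{n-1}$. We may assume that $Q_1\notin\mathcal F$. Then the parent of each $Q\in\mathcal F$ is not low, so we can choose
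\[
y_Q\in E\cap Q,\qquad x_Q\in E\cap7Q\quad\text{with}\quad N(x_Q,2\ell(Q))>k-d .
\]
Choose a direction $\nu_Q$ that satisfies both Lemma \ref{lem:high} and Lemma \ref{lem:zeros} for $x=x_Q$ and $a=2\ell(Q)$. Split $\mathcal F$ into at most $k^C$ classes, in each of which all the $\nu_Q$ make an angle at most $k^{-4}$ with one vector $\nu$ of the chart.

Fix a class. Let $\pr$ be the orthogonal projection onto $\nu^\perp$, and let $D_Q\subset\nu^\perp$ be the disc of radius $k^{-4}\ell(Q)$ about $\pr(y_Q)$. All these discs lie in one disc of radius $O(r)$. It is therefore enough to show that no point belongs to more than $k^C$ of them.

Consider the cubes $Q$ of the class whose discs contain a given point. Let $Q'$ be a smallest one, and put $x=x_{Q'}$. For each of these cubes $|\pr(x_Q-x)|\lesssim\ell(Q)$. If $\dist(x,x_Q)\ge2k\ell(Q)$, then Lemma \ref{lem:high} applies with $y=x_Q$ and gives $|\pr(x_Q-x)|\gtrsim\eta|x_Q-x|$. So in all cases
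\begin{equation}\label{eq:near}
|x_Q-x|\lesssim k\ell(Q).
\end{equation}
Consequently each side length occurs for at most $k^C$ of our cubes, and we only need to count the side lengths.

There are $O(\log k)$ of them with $\ell(Q)<k^4\ell(Q')$. Suppose that $\ell(Q)\ge k^4\ell(Q')$. Then $\ell(Q)>\eps$, so $Q$ is low. Since $x\in E$ and $N(x,\ell(Q))\ge N(x,2\ell(Q'))>k-d$, it follows that $x\notin3Q$. Using \eqref{eq:near} and $D_Q\cap D_{Q'}\ne\emptyset$, we obtain
\[
\ell(Q)\le|y_Q-x|\lesssim k\ell(Q),\qquad|\pr(y_Q-x)|\lesssim k^{-4}\ell(Q).
\]
Thus the zero $y_Q$ is seen from $x$ in a direction within $O(k^{-4})$ of $\pm\nu_{Q'}$, and $\dist(x,y_Q)\ge2\ell(Q')$. By Lemma \ref{lem:zeros}, $\log\dist(x,y_Q)$ lies in the set $\Sigma$ attached to $Q'$. Hence $\log\ell(Q)$ is within $O(\log k)$ of $\Sigma$, which leaves at most $k^C$ dyadic values.
\end{proof}

\subsection{Bounded frequency}
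The induction starts from a standard compactness statement, which is also a consequence of \cite{NV}.

\begin{lem}\label{lem:base}
If $r\le r_*$ and $N(y,r)\le k_0$, then $\V(f,B(y,r/2))\lesssim r^{n-1}$.
\end{lem}

\begin{proof}
Take any sequence of such triples $(f,y,r)$. Rescale $\B(y,r)$ to the unit ball in normal coordinates, and normalise by $h(y,r)=1$, so that $h(y,r/2)\gtrsim1$. Along a subsequence, the metrics converge smoothly to a product metric, and the lifts converge locally smoothly to a non-zero harmonic function $u_\infty$ that is even in $t$. The function $f_\infty=u_\infty(\cdot,0)$ vanishes to finite order at each point. Otherwise evenness and the equation $\partial_t^2u_\infty=-\Delta_xu_\infty$ would make $u_\infty$ vanish to infinite order, contradicting unique continuation.

So for each $z\in\frac12\overline{B_0}$ there are $j\ge0$ and a basis $e_1,\dots,e_n$ with $\partial_{e_l}^jf_\infty(z)\ne0$ for all $l$. These inequalities persist on a small ball about $z$ for all late members $f$ of the subsequence. On that ball, the zero set of $f$ lies in the union of the hypersurfaces $\{\partial_{e_1}^if=0,\ \partial_{e_1}^{i+1}f\ne0\}$, $i<j$. By Rolle's theorem it meets each line parallel to an $e_l$ in at most $j$ points. The area formula therefore bounds its measure uniformly. Finitely many such balls cover $\frac12\overline{B_0}$, so $r^{1-n}\V(f,B(y,r/2))$ is bounded along the subsequence. As the sequence was arbitrary, the lemma follows.
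\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop:det}}
Put $\delta_k=\delta_{k_0}$ for $0\le k<k_0$, so that $\delta_k$ is non-increasing. Let $\Phi(k)$ be the supremum of $\ell(Q_0)^{1-n}\Hm(E(Q_0,k))$ over all $f$ and all cubes with $\ell(Q_0)\le\delta_k$. For $k<k_0$, cover $E(Q_0,k)$ by $O(1)$ balls of radius $\ell(Q_0)/2$ centred on it. Lemma \ref{lem:base} gives $\Phi(k)\lesssim1$.

For $k\ge k_0$, Lemma \ref{lem:cover} bounds the Hausdorff pre-measure of $E(Q_0,k)$ at scale $C\eps$ by $k^C\ell(Q_0)^{n-1}(1+\Phi(k-d))$. Letting $\eps\to0$, we get
\[
\Phi(k)\le k^C\big(1+\Phi(k-d)\big).
\]
It takes $O(k^{7/10})$ such steps to halve $k$. Hence $\Phi(k)\le\exp(Ck^{7/10}\log k)$ for $k\ge k_0$.

Now let $x$ and $r$ be as in the proposition. By \eqref{eq:centre} there is an integer $k\ge k_0$ with $k\lesssim1+N(x,20r)$ and $N(y,r)\le k$ for all $y\in B(x,r)$. Cover $B(x,r)$ by $O(\delta_k^{-n})$ cubes $Q_0$ of side $\delta_kr$. Every zero of $f$ in $B(x,r)$ lies in one of the sets $E(Q_0,k)$. Therefore
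\[
\V(f,B(x,r))\lesssim\delta_k^{-1}\Phi(k)\,r^{n-1}\le\exp(Ck^{3/4})\,r^{n-1},
\]
as required. \qed

\section{Anti-concentration}

We now show that the truncation in Proposition \ref{prop:clt} can be removed.

\begin{prop}\label{prop:ui}
Suppose that \eqref{eq:A} holds, or that $(M,g)$ is real analytic and \eqref{eq:B} holds. Then for every $1\le p<\infty$,
\[
\lim_{L\to\infty}\limsup_{T\to\infty}\Big\|\int_M(\V(F_x)-L)_+\,dx\Big\|_{L^p(\PP)}=0 .
\]
\end{prop}

\subsection{Small values on a ball}
Small ball bounds of the following type are well known; compare \cite{RV}. We give a proof that needs only a finite variance.

\begin{lem}\label{lem:small}
Let $A$ be a non-zero linear map from $\R^m$ to a Hilbert space, let $D=\|A\|_{\rm HS}^2/\|A\|^2$, and let $\mathbf a=(a_1,\dots,a_m)$. Then $\PP\big(\|A\mathbf a\|\le\frac18\|A\|_{\rm HS}\big)\lesssim e^{-cD}$.
\end{lem}

\begin{proof}
We may assume that $\|A\|=1$ and that $D$ is large. The numbers $w_i=\|Ae_i\|^2\le1$ have sum $D$. Choose $H$ so that $\PP(|a_1|\le H)\ge1/2$ and the conditional variance of $a_1$ given $|a_1|\le H$ is at least $1/2$. Let $I=\{i:|a_i|\le H\}$. By Hoeffding's inequality, $\sum_Iw_i\ge D/4$ outside an event of probability at most $e^{-D/8}$.

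Condition on such an $I$ and on the $a_i$ with $i\notin I$. Then $Y=\|A\mathbf a\|$ is a convex $1$-Lipschitz function of independent variables with values in $[-H,H]$, and $\E[Y^2]\ge D/8$. Talagrand's inequality \cite{Ta} states that such a function satisfies $\PP(|Y-\operatorname{med}Y|\ge s)\le4e^{-s^2/(16H^2)}$. Hence $\operatorname{med}Y\ge\sqrt{D/8}-CH\ge\sqrt D/4$. A second application, with $s=\sqrt D/8$, finishes the proof.
\end{proof}

\subsection{Exponential tails for the doubling index}

\begin{lem}\label{lem:tail}
Assume \eqref{eq:A}. For all large $T$, all $x\in M$ and all $k\ge1$,
\[
\PP\big(f_T\not\equiv0,\ N(x,20/T)>k\big)\lesssim e^{-ck}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:global} we may assume that $k\le C_0T$. Let $r=\gamma k/T$, where $\gamma=\min\{1/100,\,r_*/(4C_0)\}$, so that $4r\le r_*$. We may also assume that $k$ is large, so that $r\ge20/T$.

On the event in question, monotonicity of $N$ together with \eqref{eq:logh} and \eqref{eq:sup} gives
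\[
\sup_{B(x,r)}|f_T|\lesssim h(x,2r)\lesssim2^{-k/2}h(x,4r).
\]
By \eqref{eq:deriv} we have $\E[u(z,t)^2]\lesssim e^{2T|t|}$, so $\E[h(x,4r)^2]\lesssim e^{8\gamma k}$. By Chebyshev's inequality, $h(x,4r)\le2^{k/4}$ outside an event of probability $O(e^{-ck})$. It remains to bound the probability that $\sup_{B(x,r)}|f_T|\le C2^{-k/4}$.

Let $A$ send the vector of coefficients to the restriction of $f_T$ in $L^2(B(x,r))$. By \eqref{eq:A}, $\|A\|_{\rm HS}^2=\int_{B(x,r)}K_T(z,z)\,dz\gtrsim r^n$. Split the window into $O(\rho)$ unit intervals. Then \eqref{eq:soggeloc} and the Cauchy--Schwarz inequality give $\|A\|^2\lesssim\rho r/v(T)\lesssim rT^{1-n}$. Thus
\[
D\gtrsim(rT)^{n-1}\gtrsim k .
\]
For large $k$, the bound $\sup_{B(x,r)}|f_T|\le C2^{-k/4}$ implies $\|A\mathbf a\|\le\frac18\|A\|_{\rm HS}$. Lemma \ref{lem:small} completes the proof.
\end{proof}

\subsection{A stopping time argument for analytic metrics}
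If $\rho<\rho_0$, the variance of $f_T$ may be small on a small set, and then Lemma \ref{lem:tail} is not available. For analytic metrics we use instead the linear bound
\begin{equation}\label{eq:analytic}
\V(f,B(x,r))\lesssim r^{n-1}\big(1+N(x,C_1r)\big)\qquad(r\le r_*/C_1),
\end{equation}
where $C_1=C_1(M,g)\ge1$. It goes back to \cite{DF,Lin,JL}; see \cite[Proposition 5.1]{KSW}. There it is stated with the doubling index of the odd lift $f^H=\int_0^tu$. That index is controlled by $N$ at a comparable radius, since
\[
\sup_{\B(x,r/2)}|u|\lesssim r^{-1}\sup_{\B(x,r)}|f^H|\le\sup_{\B(x,r)}|u| .
\]
By \eqref{eq:global}, \eqref{eq:analytic} implies $\V(f)\lesssim T$. The next lemma, of Calder\'on--Zygmund type, says that nodal volume can concentrate only where $f$ is small.

\begin{lem}\label{lem:cz}
Let $(M,g)$ be real analytic and let $f=\sum_{\lambda_i\le T}c_i\phi_i$ be real. For all large $T$ and $L$, and all $\eps>0$,
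\[
\int_M(\V(F_x)-L)_+\,dx\lesssim\vol\{|f|\le\eps\}+\eps^{-2}e^{-cL}\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $\Omega=\{x:\V(F_x)>L\}$. By \eqref{eq:analytic}, $N(x,C_1/T)\ge k:=cL$ on $\Omega$. Fix $\Lambda=\max\{100,\,8C_0C_1/r_*\}$, and for $x\in\Omega$ put
\[
r(x)=\max\{r\le r_*:N(x,r)\ge\Lambda Tr\}.
\]
By monotonicity and \eqref{eq:global}, this is well defined for large $L$, and
\[
C_1/T\le k/(\Lambda T)\le r(x)\le r_*/(8C_1).
\]
By Vitali's lemma there are disjoint balls $B_l=B(x_l,r_l)$, with $r_l=r(x_l)$, such that the balls $5B_l$ cover every $B(x,r(x))$, $x\in\Omega$. By maximality, $N(x_l,5C_1r_l)\lesssim Tr_l$. So \eqref{eq:analytic} gives $\V(f,5B_l)\lesssim T\vol(B_l)$, and Fubini's theorem yields
\begin{equation}\label{eq:cz}
\int_\Omega\V(F_x)\,dx\lesssim T^{-1}\,\V\Big(f,\bigcup5B_l\Big)\lesssim\vol\Big(\bigcup B_l\Big).
\end{equation}

Let $w(z)=T\int_\R e^{-4T|t|}u(z,t)^2\,dt$, so that $\|w\|_1\le\|f\|_2^2$. Let $w^*$ be its Hardy--Littlewood maximal function. For $z\in B_l$, the inequality $N(x_l,r_l)\ge\Lambda Tr_l$ together with \eqref{eq:logh} and \eqref{eq:sup} gives
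\[
f(z)^2\lesssim2^{-\Lambda Tr_l}h(x_l,4r_l)^2\lesssim\frac{2^{-\Lambda Tr_l}}{r_l^{n+1}}\int_{\B(x_l,8r_l)}u^2\lesssim2^{-\Lambda Tr_l}e^{32Tr_l}w^*(z)\le e^{-k/\Lambda}w^*(z).
\]
So at each point of $\bigcup B_l$, either $|f|\le\eps$ or $w^*\gtrsim\eps^2e^{k/\Lambda}$. The weak $(1,1)$ inequality and \eqref{eq:cz} finish the proof.
\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop:ui}}
Assume \eqref{eq:A}. Proposition \ref{prop:det} with $r=1/T$ and Lemma \ref{lem:tail} give, uniformly in $x$ and large $T$,
\[
\E[\V(F_x)^{2p}]\lesssim\sum_{k\ge1}\exp(Cpk^{3/4}-ck)<\infty .
\]
Since $(\V-L)_+\le\V^2/L$, the claim follows from Minkowski's inequality.

Now let $(M,g)$ be analytic and assume \eqref{eq:B}. We have $\E[\|f_T\|_2^2]\lesssim1$. So Lemma \ref{lem:cz} and Proposition \ref{prop:clt}(2) give
\[
\limsup_{T\to\infty}\E\int_M(\V(F_x)-L)_+\,dx\lesssim\eps+\eps^{-2}e^{-cL}.
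\]
Letting $L\to\infty$ and then $\eps\to0$ proves the case $p=1$. The general case follows because $\int_M\V(F_x)\,dx\lesssim\V(f_T)/T\lesssim1$ deterministically. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:berry}}

\subsection{Locality}
The following is \cite[Lemma 7.1]{KSW}, with balls of radius $1/T$.

\begin{lem}\label{lem:local}
We have $\int_M\V(F_x)\,dx=(1+o(1))\,\omega_n\V(f)/T$, where the $o(1)$ term is uniform in $f$.
\end{lem}

\begin{proof}
Rescaling gives $\V(F_x)=(1+o(1))T^{n-1}\V(f,B(x,1/T))$. By Fubini's theorem, the integral of $\V(f,B(x,1/T))$ over $M$ equals the integral of $\vol(B(z,1/T))=(1+o(1))\omega_nT^{-n}$ over the nodal set.
\end{proof}

\subsection{Concluding the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:weyl}, \eqref{eq:A} holds in part (1) and in cases (a), (b) and (c) of part (2). In case (d) the metric is analytic and \eqref{eq:B} holds. So Propositions \ref{prop:clt} and \ref{prop:ui} always apply, both to $f_T$ and to $\widetilde f_T$. Write $\V=\V_L+(\V-L)_+$, and let first $T\to\infty$ and then $L\to\infty$. We obtain
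\[
\int_M\V(F_x)\,dx-\int_M\E[\V(\widetilde F_x)]\,dx\longrightarrow0\quad\text{in }L^p(\PP),
\]
and both terms stay bounded in $L^p(\PP)$. Lemma \ref{lem:local} turns this into \eqref{eq:univ}.

In part (2), \eqref{eq:scaling} holds almost everywhere, by Proposition \ref{prop:weyl}(3) or by assumption. Propositions \ref{prop:clt}(3) and \ref{prop:ui}, with monotone convergence in $L$, give
\[
\int_M\E[\V(\widetilde F_x)]\,dx\longrightarrow\vol(M)\,\E[\V(F_\mu,B_0)]=\vol(M)\,\omega_n\kappa_n .
\]
By Lemma \ref{lem:local}, $\E[\V(\widetilde f_T)]\sim\kappa_n\vol(M)T$, and \eqref{eq:lln} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:berry}]
Let $F_x$ be the rescaling of $f_j$, with $T=T_j$. By Lemma \ref{lem:cont}, the hypothesis gives $\int_M\V_L(F_x)\,dx\to\vol(M)\E[\V_L(F_\mu)]$. It also gives $\limsup_j\vol\{|f_j|\le\eps\}\lesssim\eps$. By Lemma \ref{lem:cz},
\[
\limsup_j\int_M(\V(F_x)-L)_+\,dx\lesssim\eps+\eps^{-2}e^{-cL}\sup_j\|f_j\|_2^2 .
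\]
Let $L\to\infty$ and then $\eps\to0$, and apply Lemma \ref{lem:local}.
\end{proof}

\appendix
\section{Non-Gaussian spherical harmonics}\label{app}

The following extends \cite[Theorem A.1]{KSW} to all bases, all laws of finite variance and all moments.

\begin{cor}
For each $\ell$, let $\{Y_{\ell,m}\}_m$ be any real orthonormal basis of the spherical harmonics of degree $\ell$ on $\Sp^n$, $n\ge2$. Let $f_\ell=\sum_ma_mY_{\ell,m}$, with $a_m$ i.i.d., centred and of unit variance. Then $\V(f_\ell)/\ell\to\kappa_n\vol(\Sp^n)$ in $L^p(\PP)$ for every $p<\infty$. On $\Sp^2$ the limit is $\sqrt2\,\pi$.
\end{cor}

\begin{proof}
Take $T=\sqrt{\ell(\ell+n-1)}$ and $\rho=1$. Consecutive values of $T$ differ by more than $1$, so the window contains exactly the harmonics of degree $\ell$. Their number is $(1+o(1))\vol(\Sp^n)v(T)$. The addition theorem and the Mehler--Heine asymptotics for Gegenbauer polynomials give \eqref{eq:scaling} at every point. So case (d) of Theorem \ref{thm:main} applies.
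\end{proof}

\end{document}
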